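\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gs}{\gamma_{*}}

\begin{document}
\title[The sharp range of Barron regularity]{The sharp range of Barron regularity for many-particle Schr\"odinger eigenfunctions}
\author{Claude}
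\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the eigenfunctions of a many-particle Schr\"odinger operator belong to the spectral Barron space $\B^{\gamma}$. For one- and two-particle potentials in $\FL^1_s(\R^n)+\FL^{\alpha'}_s(\R^n)$, Ming and Yu obtained every $\gamma<\gs:=s+2-n/\alpha$ under the restriction $2+s-|s|-n/\alpha>0$. We remove this restriction. The conclusion holds for every pair $(s,\alpha)$ for which the Hamiltonians of the class are bounded from below, and we identify these pairs. When $\gs>0$ we also prove an endpoint estimate: the dyadic Fourier masses of order $\gs$ belong to $\ell^{\alpha'}$. Neither $\gs$ nor $\alpha'$ can be improved for any such pair. These results rest on a criterion that needs no many-body structure. Eigenfunctions lie in $\B^\gamma$, $\gamma\ge0$, as soon as one moment and one Bessel energy of the measure $|\wh V|$ are finite. When $\wh V\le0$, both conditions are necessary for a ground state to lie in $\B^\gamma$, and for $0\le\gamma\le2$ they give two-sided norm bounds with absolute constants.
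\end{abstract}
\maketitle

\section{Introduction}
Wave functions of $N$ particles depend on so many variables that classical smoothness says little about the cost of approximating them. For neural networks a more useful quantity, going back to Barron~\cite{Barron}, is the norm
\[
\|f\|_{\B^\gamma(\R^d)}=\int_{\R^d}(1+|\xi|^2)^{\gamma/2}|\wh f(\xi)|\dd\xi
\]
of the spectral Barron space $\B^\gamma(\R^d)$. It is therefore natural to ask which potentials produce eigenfunctions in $\B^\gamma$.

Let $d=nN$ and $x=(x_1,\dots,x_N)$ with $x_i\in\R^n$. Given masses $\mu_i>0$, we consider
\[
\Ham=-\sum_{i=1}^N\frac1{2\mu_i}\Delta_i+V,
\]
where $V$ is a real tempered distribution. The main example is
\begin{equation}\label{eq:V}
V(x)=\sum_{i}V_i(x_i)+\sum_{i<j}V_{ij}(x_i-x_j)+V_{\rm ad}(x).
\end{equation}
For $s\in\R$ and conjugate exponents $1\le\alpha,\alpha'\le\infty$, let $\mathcal V(s,\alpha)$ be the class of potentials \eqref{eq:V} with real
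\[
V_i,V_{ij}\in\FL^1_s(\R^n)+\FL^{\alpha'}_s(\R^n),\qquad V_{\rm ad}\in\B^s(\R^d).
\]
The Fourier--Lebesgue spaces $\FL^p_s$ are recalled in \S\ref{ss:not}. Throughout the paper,
\[
\gs=s+2-n/\alpha .
\]

\subsection{Related works}
Kato~\cite{Kato} proved H\"older continuity of many-particle eigenfunctions, and Simon~\cite{Simon} did so under hypotheses on the Fourier transforms of the interactions. In the Barron scale, Chen, Lu, Lu and Zhou~\cite{CLLZ} treated the static equation with $V\in\B^s$, $s\ge0$. Yserentant~\cite{Ys} showed that Coulombic bound states lie in $\B^\gamma$ for $\gamma<1$.

The closest work is that of Ming and Yu~\cite[Theorem~2.4]{MY}. For $V\in\mathcal V(s,\alpha)$ and
\begin{equation}\label{eq:MY}
2+s-|s|-n/\alpha>0,
\end{equation}
they proved that eigenfunctions belong to $\B^\gamma$ for $\gamma<\gs$, and to $\B^{s+2}$ if $\alpha=\infty$. They argue in \cite[\S2.1]{MY} that \eqref{eq:MY} is necessary when $\alpha>n/2$, since $V$ cannot otherwise be multiplied by a general element of $\B^\gamma$. In \cite[\S5]{MY} they ask what happens when equality holds in \eqref{eq:MY}. Later work concerns the Coulomb potential. Ehrlacher~\cite{Ehr} and Ming and Yu~\cite{MY2} gained one order after dividing by a Jastrow factor, and Ming and Yu~\cite{MY3} obtained sharp mixed Barron regularity. We know of no result that enlarges the range \eqref{eq:MY}.

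Several of our tools come from earlier work. The Neumann series on high frequencies is the device of \cite{Ys,MY}, and measures dominating the Fourier transforms of the coefficients are used in \cite{Ehr}. Positivity of ground states in momentum space when $\wh V\le0$ is well known; see \cite{Miyao,BLS}. Our energy is a Fourier-side relative of the quantity $|\nabla\Delta^{-1}V|^2$ through which Maz'ya and Verbitsky~\cite{MV} characterized form-bounded potentials. Frazier, Nazarov and Verbitsky~\cite{FNV} showed that the second iterate controls the Neumann series of a positive quasi-metric kernel. Our criterion is in the same spirit, although we do not use their theorem. For negative $\gamma$ we use the classical $L^p$ testing argument, as in \cite{BK}.

\subsection{Our contributions}
Our first result, Theorem~\ref{thm:FL}, settles the question for the classes $\mathcal V(s,\alpha)$. The regularity $\gamma<\gs$ holds whenever all Hamiltonians of the class are bounded from below, so \eqref{eq:MY} is not needed. We find this range exactly, prove the endpoint estimate for $\gs>0$, and show that the regularity is optimal at every point of the range. The table gives some examples.
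\begin{center}
\smallskip
\begin{tabular}{c|c|c|c}
$n$ & $\alpha$ & range in \cite{MY} & exact range\\ \hline
$1$ & $2$ & $s>-3/4$ & $s\ge-1$\\
$2$ & $2$ & $s>-1/2$ & $s>-1$\\
$3$ & $2$ & $s>-1/4$ & $s\ge-1/2$\\
$3$ & $3$ & $s>-1/2$ & $s\ge-1$\\
any & $\infty$ & $s>-1$ & $s\ge-1$
\end{tabular}
\smallskip
\end{center}

Our second result, Theorems~\ref{thm:crit} and~\ref{thm:conv}, is a necessary and sufficient condition for $\B^\gamma$ regularity in terms of the size of $\wh V$. It involves two quantities, which correspond to the first two terms of the Born series. The same estimates give a solvability result, Theorem~\ref{thm:solv}.

The new ingredient is a second norm. Along with the Barron norm of $\psi$ we propagate a Bessel energy of $\br{\xi}|\wh\psi(\xi)|$. This energy controls the interaction of two high frequencies that produces a low one, which is the obstruction met in \cite{MY}. Since the energy is Hilbertian, interactions supported on different subspaces are combined by the triangle inequality, and no geometry of clusters enters.

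\subsection{Notations and preliminary}\label{ss:not}
We write $\wh f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\dd x$. For $r\ge1$ let
\[
\br{\xi}_r=(r^2+|\xi|^2)^{1/2},\qquad \br\xi=\br\xi_1,\qquad \|v\|_{t,r}=\|\br\cdot_r^{t}v\|_{L^2}.
\]
We often use $|\br{\xi+\eta}_r-\br\xi_r|\le|\eta|$. The space $L^p_s$ has norm $\|\br\cdot^sf\|_{L^p}$, and $\FL^p_s=\{f:\wh f\in L^p_s\}$, so that $\B^s=\FL^1_s$. We put $A_j=\{2^j\le|\xi|<2^{j+1}\}$ for $j\ge0$. Nonnegative functions are identified with measures, and inequalities between functions hold almost everywhere. The kinetic energy has the symbol $h(\xi)=2\pi^2\sum_i|\xi_i|^2/\mu_i$, and
\[
\kappa|\xi|^2\le h(\xi)\le\bar\kappa|\xi|^2,\qquad \kappa=\min_i 2\pi^2/\mu_i,\quad\bar\kappa=\max_i2\pi^2/\mu_i .
\]

A \emph{majorant} of $V$ is an even positive tempered measure $m$ on $\R^d$ such that $\wh V$ is a measure with $|\wh V|\le m$. For $v,w\ge0$ set
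\[
B_m(v,w)=\int_{\R^d}w\,(m*v)\dd\xi,\qquad
b_r(m)=\sup_{v,w}\frac{B_m(v,w)}{\|v\|_{1,r}\|w\|_{1,r}} .
\]
The quantity $b_r(m)$ is nonincreasing in $r$ and subadditive in $m$, and $\|m*v\|_{-1,r}\le b_r(m)\|v\|_{1,r}$. We call $m$ \emph{infinitesimal} if $b_r(m)\to0$ as $r\to\infty$. In that case $V$ is $-\Delta$ form-bounded with relative bound zero.

We say that $\Ham$ is bounded from below if its quadratic form is bounded from below on Schwartz functions of unit $L^2$ norm. If $b_1(m)<\infty$, this form extends to the bounded form
\[
\A(\phi,\varphi)=\int_{\R^d}\bigl(h\wh\phi+\wh V*\wh\phi\bigr)\overline{\wh\varphi}\dd\xi
\]
on $H^1(\R^d)$. As in \cite{MY}, an \emph{eigenfunction} with eigenvalue $\lambda$ is a nonzero $\psi\in H^1$ with $\A(\psi,\varphi)=\lambda(\psi,\varphi)_{L^2}$ for all $\varphi\in H^1$. Equivalently,
\begin{equation}\label{eq:eig}
(h-\lambda)\wh\psi=-\wh V*\wh\psi .
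\end{equation}
A \emph{ground state} is a minimizer of $\A(\phi,\phi)/\|\phi\|_{L^2}^2$; it is an eigenfunction.

The results are stated in \S\ref{s:main}. The regularity estimates are proved in \S\ref{s:reg}, their sharpness in \S\ref{s:sharp}, and solvability in \S\ref{s:solv}. Some open questions are collected in \S\ref{s:concl}.

\section{Main results}\label{s:main}
We call the pair $(s,\alpha)$ \emph{admissible} if it satisfies the following assumption.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(A1)] $s\ge-1$;
\item[(A2)] if $\alpha<2$, then $s+1>n(1/\alpha-1/2)$;
\item[(A3)] either $\gs>0$, or $\gs=0$, $n\ge3$ and $\alpha>1$.
\end{enumerate}
\end{assumption}

Condition \eqref{eq:MY} gives $\gs>|s|$ and $s+1>n/(2\alpha)\ge n(1/\alpha-1/2)$, so it implies admissibility.

\subsection{Barron regularity of eigenfunctions}
Define the dyadic Fourier masses
\[
\beta_j(\psi)=2^{j\gs}\int_{A_j}|\wh\psi(\xi)|\dd\xi,\qquad j\ge0 .
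\]

\begin{theorem}\label{thm:FL}
Let $n,N\ge1$, $s\in\R$ and $1\le\alpha\le\infty$.
\begin{enumerate}
\item $\Ham$ is bounded from below for every $V\in\mathcal V(s,\alpha)$ if and only if $(s,\alpha)$ is admissible.
\item Let $(s,\alpha)$ be admissible and $V\in\mathcal V(s,\alpha)$. Then $V$ has an infinitesimal majorant, and every eigenfunction $\psi$ belongs to $\B^\gamma(\R^{nN})$ for all $\gamma<\gs$. If $\gs>0$, then also
\begin{equation}\label{eq:end}
(\beta_j(\psi))_{j\ge0}\in\ell^{\alpha'} .
\end{equation}
In particular, $\psi\in\B^{s+2}(\R^{nN})$ if $\alpha=\infty$.
\item For every admissible pair there is $V\in\mathcal V(s,\alpha)$ with a ground state $\psi$ such that $(\beta_j(\psi))\notin\ell^q$ for all $0<q<\alpha'$. Thus $\psi\notin\B^\gamma$ for $\gamma>\gs$, and $\psi\notin\B^{\gs}$ if $\alpha<\infty$. If $\gs=0$, then $\psi$ is unbounded.
\end{enumerate}
\end{theorem}

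This answers the borderline question of \cite{MY}. If $2+s-|s|-n/\alpha=0$, then $\gs=|s|$, and the pair is admissible except when $(n,\alpha,s)$ is $(1,1,-1/2)$ or $(2,1,0)$. In those two cases the class contains Hamiltonians that are unbounded from below.

The estimate \eqref{eq:end} adds information inside the range \eqref{eq:MY} as well. The following is an endpoint form of \cite[Corollary~2.7]{MY}.

\begin{corollary}
Let $0<t<\min(2,n)$, let $V_i,V_{ij}$ be finite real linear combinations of translates of $|x|^{-t}$, and let $V_{\rm ad}=0$. Then every eigenfunction satisfies $\int_{|\xi|\ge R}|\wh\psi|\dd\xi=O(R^{t-2})$ as $R\to\infty$.
\end{corollary}
\begin{proof}
The Fourier transforms of $V_i,V_{ij}$ are bounded by $C|\theta|^{t-n}$, so $V\in\mathcal V(n-t,1)$. The pair $(n-t,1)$ is admissible with $\gs=2-t$. Apply \eqref{eq:end} with $\alpha'=\infty$.
\end{proof}

We turn to general potentials. For a positive measure $m$ and $\gamma\ge0$, define the \emph{moment} and the \emph{energy}
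\begin{equation}\label{eq:ME}
M_{\gamma,r}(m)=\int\br\theta_r^{\gamma-2}\dd m(\theta),\qquad
E_{\gamma,r}(m)^2=\iint\br{\theta-\theta'}_r^{\gamma-2}\,\frac{\mathrm dm(\theta)}{\br\theta_r}\,\frac{\mathrm dm(\theta')}{\br{\theta'}_r}.
\end{equation}
We write $m\in\mathcal K^\gamma$ if both are finite. This does not depend on $r$, and the classes $\mathcal K^\gamma$ decrease as $\gamma$ grows. For $\gamma\ge1$, finiteness of the moment suffices. Indeed, $E_{\gamma,r}\le M_{1,r}$ for $\gamma\le2$, and $E_{\gamma,r}^2\le C_\gamma M_{1,r}M_{\gamma-1,r}$ for $\gamma>2$. If $m\in\mathcal K^0$, then $M_{0,r}(m)$ and $E_{0,r}(m)$ tend to $0$ as $r\to\infty$, by dominated convergence.

\begin{theorem}\label{thm:crit}
Let $m$ be a majorant of a real potential $V$ on $\R^d$.
\begin{enumerate}
\item If $m$ is infinitesimal, then every eigenfunction belongs to $\B^\gamma$ for all $\gamma<0$.
\item If $m\in\mathcal K^\gamma$ with $\gamma\ge0$, then $m$ is infinitesimal and every eigenfunction belongs to $\B^\gamma$.
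\item Let $m\in\mathcal K^\gamma$ with $0\le\gamma\le2$, and let $\psi$ be an eigenfunction with eigenvalue $\lambda$. Take $r\ge1$ with $r^2\ge2|\lambda|/\kappa$ and
\begin{equation}\label{eq:small}
M_{0,r}(m)+E_{0,r}(m)\le\kappa/16,
\end{equation}
and put $L=\int_{|\xi|\le\sqrt2r}|\wh\psi|\dd\xi$. Then
\begin{equation}\label{eq:upper}
\|\psi\|_{\B^\gamma}\le\int\br\xi_r^\gamma|\wh\psi|\dd\xi\le56\Bigl(r^\gamma+\frac{M_{\gamma,r}(m)}{\kappa}+\frac{E_{\gamma,r}(m)^2}{\kappa^2}\Bigr)L .
\end{equation}
\end{enumerate}
\end{theorem}

By the Cauchy--Schwarz inequality, $L\le|\{|\xi|\le\sqrt2r\}|^{1/2}\|\psi\|_{L^2}$. The next theorem shows that neither the hypothesis nor the form of \eqref{eq:upper} can be improved.

\begin{theorem}\label{thm:conv}
Let $m$ be an even positive tempered measure and $\gamma\ge0$.
\begin{enumerate}
\item Suppose that $b_1(m)<\infty$, that $\wh V=-m$, and that $\psi$ is a ground state with eigenvalue $\lambda$. If $\psi\in\B^\gamma$, then $m\in\mathcal K^\gamma$. Moreover, for $\gamma\le2$ and $r\ge1$ with $r^2\ge2|\lambda|/\kappa$, and with $L$ as above,
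\begin{equation}\label{eq:lower}
\int\br\xi_r^\gamma|\wh\psi|\dd\xi\ge\frac1{41}\Bigl(r^\gamma+\frac{M_{\gamma,r}(m)}{\bar\kappa}+\frac{E_{\gamma,r}(m)^2}{\bar\kappa^2}\Bigr)L .
\end{equation}
\item Suppose that $b_r(m)<\kappa$ for some $r$. Then $m\in\mathcal K^\gamma$ if and only if, for every $t\ge0$ and every real $V$ with majorant $m+te^{-\pi|\theta|^2}\mathrm d\theta$, all eigenfunctions of $\Ham$ belong to $\B^\gamma$.
\end{enumerate}
\end{theorem}

The Gaussian in (2) serves only to create an eigenfunction. The energy condition does not follow from the moment condition and form-boundedness together.

\begin{example}\label{ex}
For $N=1$ and $n\ge3$ there is a real $V\in\bigcap_{\sigma<-1}\B^\sigma(\R^n)$ that has an infinitesimal majorant and a ground state outside $\B^0$. Hence the implication $V\in\B^\sigma\Rightarrow\psi\in\B^{\sigma+2}$, which holds for $\sigma\ge-1$, fails for $-2\le\sigma<-1$ even among such potentials. The construction is given in \S\ref{ss:ex}.
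\end{example}

\subsection{Solvability of Schr\"odinger equations}
\begin{theorem}\label{thm:solv}
Let $\gamma\ge0$, let $V$ have a majorant $m\in\mathcal K^\gamma$, let $r$ satisfy \eqref{eq:small}, and let $\rho\ge\kappa r^2$. For every $f\in H^{-1}(\R^d)$ with $|\wh f|\in\mathcal K^\gamma$, the equation $(\Ham+\rho I)\phi=f$ has a unique weak solution $\phi\in H^1(\R^d)$, and $\phi\in\B^\gamma(\R^d)$.
\end{theorem}

For $\gamma\ge1$ the hypothesis on $f$ is $f\in\B^{\gamma-2}\cap H^{-1}$, as in \cite[Theorem~2.9]{MY}. For $\gamma<1$ we allow more potentials than that theorem does, but ask more of $f$.

\section{Barron regularity of eigenfunctions}\label{s:reg}
In \S\S\ref{ss:pre}--\ref{ss:est}, $m$ is an even positive measure and $r\ge1$. We abbreviate
\[
M_\gamma=M_{\gamma,r}(m),\qquad E_\gamma=E_{\gamma,r}(m),\qquad a=\br\cdot_r^{-1}m,\qquad g_\gamma=\br\cdot_r^{\gamma-2}.
\]
All quantities take values in $[0,\infty]$, and Tonelli's theorem is used freely.

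\subsection{Preliminaries on Bessel energies}\label{ss:pre}
For a positive measure $\sigma$ let
\[
\Nn_\gamma(\sigma)=\Bigl(\iint g_\gamma(\xi-\eta)\dd\sigma(\xi)\dd\sigma(\eta)\Bigr)^{1/2},
\]
so that $E_\gamma=\Nn_\gamma(a)$.

\begin{lemma}\label{lem:energy}
Let $0\le\gamma\le2$. Then $\Nn_\gamma$ is monotone and countably subadditive, and for positive measures $\sigma,\tau$,
\begin{align}
\sup_\xi\,(g_\gamma*\sigma*\tau)(\xi)&\le\Nn_\gamma(\sigma)\Nn_\gamma(\tau),\label{eq:CS}\\
\Nn_\gamma(\sigma*\tau)&\le\Nn_\gamma(\sigma)\,\tau(\R^d),\label{eq:Mink}\\
\Nn_\gamma(\br\cdot_r^{-1}\sigma)^2&\le(g_0*\sigma)(0)\,\sup_\xi\,(g_\gamma*\sigma)(\xi).\label{eq:AMGM}
\end{align}
\end{lemma}
\begin{proof}
For $\gamma<2$ and $p=1-\gamma/2$, we have
\[
g_\gamma(\xi-\eta)=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}e^{-tr^2}\Bigl(\frac{4t}\pi\Bigr)^{d/2}\int_{\R^d}e^{-2t|\xi-z|^2}e^{-2t|\eta-z|^2}\dd z\dd t .
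\]
Hence $\iint g_\gamma(\xi-\eta)\dd\sigma\dd\tau$ is the $L^2$ inner product of $\Phi\sigma$ and $\Phi\tau$ with respect to a positive measure in $(t,z)$, where $\Phi\sigma(t,z)=\int e^{-2t|\xi-z|^2}\dd\sigma(\xi)$. For $\gamma=2$ the same holds with $\Phi\sigma=\sigma(\R^d)$. This gives monotonicity, subadditivity and the Cauchy--Schwarz inequality for this pairing.

The functional $\Nn_\gamma$ is invariant under translations and reflections. Applying the Cauchy--Schwarz inequality to $\sigma$ and the image of $\tau$ under $\eta\mapsto\xi-\eta$ gives \eqref{eq:CS}. Since $\sigma*\tau$ is a superposition of translates of $\sigma$, Minkowski's integral inequality gives \eqref{eq:Mink}. Finally, $2\br\xi_r^{-1}\br\eta_r^{-1}\le\br\xi_r^{-2}+\br\eta_r^{-2}$ and symmetry bound the left side of \eqref{eq:AMGM} by $\int\br\xi_r^{-2}(g_\gamma*\sigma)(\xi)\dd\sigma(\xi)$.
\end{proof}

In particular, each class $\mathcal K^\gamma$ is closed under addition.

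\subsection{Form-boundedness of \texorpdfstring{$V$}{V}}
From $\br\theta_r\le\br{\theta+\eta}_r+\br\eta_r$ we obtain, for $v\ge0$,
\begin{equation}\label{eq:Leib}
m*v\le\br\cdot_r\,(a*v)+a*(\br\cdot_rv).
\end{equation}
Since $a$ is even, it follows that
\begin{equation}\label{eq:Ba}
B_m(v,w)\le\|a*v\|_{L^2}\|w\|_{1,r}+\|a*w\|_{L^2}\|v\|_{1,r}.
\end{equation}

\begin{lemma}\label{lem:form}
We have $b_r(m)\le2E_{0,r}(m)$. In particular, every even $m\in\mathcal K^0$ is infinitesimal.
\end{lemma}
\begin{proof}
Write $\|a*v\|_{L^2}^2=\iint v(\eta)v(\eta+\zeta)\dd\eta\dd(a*a)(\zeta)$ and use
\[
2v(\eta)v(\eta+\zeta)\le\frac{\br\eta_r^2v(\eta)^2}{\br{\eta+\zeta}_r^2}+\frac{\br{\eta+\zeta}_r^2v(\eta+\zeta)^2}{\br\eta_r^2}.
\]
This gives $\|a*v\|_{L^2}^2\le\|v\|_{1,r}^2\sup(g_0*a*a)\le E_0^2\|v\|_{1,r}^2$ by \eqref{eq:CS}. Now apply \eqref{eq:Ba}.
\end{proof}

\subsection{Regularity estimates for eigenfunctions}\label{ss:est}
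For a function $u\ge0$ define
\[
X_\gamma(u)=\int\br\xi_r^\gamma u\dd\xi,\qquad Y_\gamma(u)=\Nn_\gamma(\br\cdot_ru),\qquad Z(u)=X_0(u)+Y_0(u),
\]
and let $D=\{(\theta,\eta):\br\theta_r<2\br\eta_r\}$. The next lemma is the key estimate.

\begin{lemma}\label{lem:key}
Let $0\le\gamma\le2$, $u\ge0$ and $Qu=\br\cdot_r^{-2}(m*u)$. Then
\begin{align}
\iint_D\br{\theta+\eta}_r^{\gamma-2}u(\eta)\dd\eta\dd m(\theta)&\le2E_\gamma Y_\gamma(u),\label{eq:D}\\
X_\gamma(Qu)&\le4M_\gamma X_0(u)+2E_\gamma Y_\gamma(u),\label{eq:X}\\
Y_\gamma(Qu)&\le E_\gamma X_0(u)+\tfrac12E_\gamma Y_0(u)+\tfrac12E_0Y_\gamma(u).\label{eq:Y}
\end{align}
In particular, $Z(Qu)\le4(M_0+E_0)Z(u)$.
\end{lemma}
\begin{proof}
Let $v=\br\cdot_ru$. On $D$ we have $u(\eta)\dd m(\theta)\le2v(\eta)\dd a(\theta)$. So the left side of \eqref{eq:D} is at most $2(g_\gamma*a*v)(0)$, and \eqref{eq:CS} gives \eqref{eq:D}.

The same integral, taken over all $(\theta,\eta)$, equals $X_\gamma(Qu)$. Outside $D$ we have $\br{\theta+\eta}_r\ge\br\theta_r/2$, so that region contributes at most $4M_\gamma X_0(u)$. This proves \eqref{eq:X}.

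By \eqref{eq:Leib}, $\br\cdot_rQu\le a*u+\br\cdot_r^{-1}(a*v)$. By \eqref{eq:Mink}, $\Nn_\gamma(a*u)\le E_\gamma X_0(u)$. By \eqref{eq:AMGM} and two applications of \eqref{eq:CS},
\[
\Nn_\gamma\bigl(\br\cdot_r^{-1}(a*v)\bigr)^2\le(g_0*a*v)(0)\,\sup(g_\gamma*a*v)\le E_0Y_0(u)\,E_\gamma Y_\gamma(u).
\]
The square root of the last product is at most $\frac12E_\gamma Y_0(u)+\frac12E_0Y_\gamma(u)$, which proves \eqref{eq:Y}. For the final claim, add \eqref{eq:X} and \eqref{eq:Y} with $\gamma=0$.
\end{proof}

Put $S=(2/\kappa)Q$. This operator preserves order, and $\|Su\|_{1,r}\le(2/\kappa)b_r(m)\|u\|_{1,r}$. Consider the inequality
\begin{equation}\label{eq:sub}
0\le u\le u_0+Su,\qquad u_0\ge0,\qquad\|u\|_{1,r}<\infty .
\end{equation}
Iteration gives $u\le\sum_{k<K}S^ku_0+S^Ku$. If $b_r(m)<\kappa/2$, then $S^Ku\to0$ in $L^2$, hence almost everywhere along a subsequence. Therefore
\begin{equation}\label{eq:Neu}
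u\le\sum_{k\ge0}S^ku_0 .
\end{equation}

\begin{proposition}\label{prop:apriori}
Assume \eqref{eq:small} and \eqref{eq:sub}. Then $Z(u)\le2Z(u_0)$, and for $0\le\gamma\le2$,
\begin{align}
Y_\gamma(u)&\le\tfrac{16}{15}\bigl(Y_\gamma(u_0)+4\kappa^{-1}E_\gamma Z(u_0)\bigr),\label{eq:Yu}\\
X_\gamma(u)&\le X_\gamma(u_0)+8\kappa^{-1}M_\gamma X_0(u)+4\kappa^{-1}E_\gamma Y_\gamma(u).\label{eq:Xu}
\end{align}
For every $\gamma\ge0$, if $m$ and $\br\cdot_r^2u_0$ belong to $\mathcal K^\gamma$, then $X_\gamma(u)<\infty$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:form} gives $b_r(m)\le\kappa/8$, so \eqref{eq:Neu} holds. Let $u_k=S^ku_0$. By Lemma~\ref{lem:key} and \eqref{eq:small}, $Z(u_k)\le2^{-k}Z(u_0)$, whence $Z(u)\le2Z(u_0)$.

To prove \eqref{eq:Yu} we may assume that its right side is finite. By \eqref{eq:Y},
\[
Y_\gamma(u_{k+1})\le2\kappa^{-1}E_\gamma2^{-k}Z(u_0)+\tfrac1{16}Y_\gamma(u_k).
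\]
Thus each partial sum $\Sigma$ of $\sum_kY_\gamma(u_k)$ is finite and satisfies $\Sigma\le Y_\gamma(u_0)+4\kappa^{-1}E_\gamma Z(u_0)+\Sigma/16$. This gives \eqref{eq:Yu}. The bound \eqref{eq:Xu} follows from \eqref{eq:sub} and \eqref{eq:X}.

Since $X_\gamma(u_0)$ and $Y_\gamma(u_0)$ are the moment and the energy of $\br\cdot_r^2u_0$, the last assertion follows for $\gamma\le2$. For $\gamma>2$, the inequality $\br{\theta+\eta}_r^{\gamma-2}\le2^{\gamma-2}(\br\theta_r^{\gamma-2}+\br\eta_r^{\gamma-2})$ yields
\[
X_\gamma(u)\le X_\gamma(u_0)+2^{\gamma-1}\kappa^{-1}\bigl(M_\gamma X_0(u)+M_2X_{\gamma-2}(u)\bigr),
\]
and we conclude by induction on $\lceil\gamma/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $\psi$ be an eigenfunction, $u=|\wh\psi|$, and $r^2\ge2|\lambda|/\kappa$. For $|\xi|>\sqrt2r$ we have $h(\xi)-\lambda\ge\kappa|\xi|^2-\kappa r^2/2\ge\kappa\br\xi_r^2/2$. Hence \eqref{eq:eig} gives
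\begin{equation}\label{eq:psi}
u\le u\one_{\{|\xi|\le\sqrt2r\}}+Su .
\end{equation}

\emph{Parts} (2) \emph{and} (3). The measure $m$ is infinitesimal by Lemma~\ref{lem:form}. Choose $r$ so that \eqref{eq:small} also holds, and let $u_0=u\one_{\{|\xi|\le\sqrt2r\}}$. This function is integrable and compactly supported, so Proposition~\ref{prop:apriori} proves (2).

Now let $\gamma\le2$. We have $g_\gamma\le r^{\gamma-2}$ everywhere and $\br\xi_r\le\sqrt3r$ on the support of $u_0$. Therefore
\[
X_0(u_0)=L,\qquad X_\gamma(u_0)\le3r^\gamma L,\qquad Y_\gamma(u_0)\le\sqrt3\,r^{\gamma/2}L,\qquad Z(u_0)\le3L .
\]
Proposition~\ref{prop:apriori} gives $X_0(u)\le6L$ and
\begin{equation}\label{eq:Ypsi}
Y_\gamma(u)\le(2r^{\gamma/2}+13E_\gamma/\kappa)L .
\end{equation}
Note that \eqref{eq:Ypsi} does not require $M_\gamma<\infty$. By \eqref{eq:Xu},
\[
X_\gamma(u)\le\Bigl(3r^\gamma+\frac{48M_\gamma}\kappa+\frac{8r^{\gamma/2}E_\gamma}\kappa+\frac{52E_\gamma^2}{\kappa^2}\Bigr)L\le\Bigl(7r^\gamma+\frac{48M_\gamma}\kappa+\frac{56E_\gamma^2}{\kappa^2}\Bigr)L,
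\]
which implies \eqref{eq:upper}.

\emph{Part} (1). Fix $p>2$ and put $c_p=4(p-1)/p^2\in(0,1)$. Take $r$ so large that \eqref{eq:psi} holds and $b_r(m)\le c_p\kappa/4$. Then \eqref{eq:sub} and \eqref{eq:Neu} hold with the even function $u_0(\xi)=(u(\xi)+u(-\xi))\one_{\{|\xi|\le\sqrt2r\}}$.

Let $m_R=\one_{\{|\theta|\le R\}}m$, let $S_R$ be the corresponding operator, and put $U_R=\sum_kS_R^ku_0$. The series converges in the norm $\|\cdot\|_{1,r}$, and $U_R$ increases to $\sum_kS^ku_0\ge u$ as $R\to\infty$. The function $U_R$ is even and nonnegative, and
\[
\br\cdot_r^2U_R=\br\cdot_r^2u_0+(2/\kappa)\,m_R*U_R .
\]
Convolution with $m_R$ preserves every $L^2_k$, so this identity shows that $U_R\in L^2_k$ for all $k$. Thus $\phi=\mathcal F^{-1}U_R$ is real, lies in every $H^k$, and solves
\[
r^2\phi-(4\pi^2)^{-1}\Delta\phi-(2/\kappa)W\phi=F .
\]
Here $W=\mathcal F^{-1}m_R$ is bounded, and $F=\mathcal F^{-1}(\br\cdot_r^2u_0)\in L^2\cap L^\infty$ does not depend on $R$.

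Multiply by $|\phi|^{p-2}\phi$, integrate, and set $z=|\phi|^{p/2}\in H^1$. We obtain
\[
r^2\|z\|_{L^2}^2+\frac{c_p}{4\pi^2}\|\nabla z\|_{L^2}^2-\frac2\kappa\int Wz^2\dd x\le\|F\|_{L^p}\|\phi\|_{L^p}^{p-1}.
\]
Since $|\int Wz^2|\le B_m(|\wh z|,|\wh z|)\le\frac14c_p\kappa\|\wh z\|_{1,r}^2$, the left side is at least $\frac12c_p\|\wh z\|_{1,r}^2\ge\frac12c_p\|\phi\|_{L^p}^p$. So $\|\phi\|_{L^p}\le2\|F\|_{L^p}/c_p$. For $K\ge1$, Parseval's identity and H\"older's inequality give
\[
e^{-\pi}\int_{|\xi|\le K}U_R\dd\xi\le\int e^{-\pi|\xi|^2/K^2}U_R\dd\xi=\int K^de^{-\pi K^2|x|^2}\phi\dd x\le K^{d/p}\|\phi\|_{L^p}.
\]
Letting $R\to\infty$, we find $\int_{|\xi|\le K}|\wh\psi|\le CK^{d/p}$. Hence $\psi\in\B^\gamma$ for $\gamma<-d/p$, and $p$ is arbitrary.
\end{proof}

\subsection{Potentials in Fourier--Lebesgue spaces}
Let $V\in\mathcal V(s,\alpha)$. The Fourier transform of $V_i(x_i)$ is the image of $\wh V_i(\theta)\dd\theta$ under the map $J:\R^n\to\R^d$ that puts $\theta$ in the $i$th slot. For $V_{ij}(x_i-x_j)$, the map $J$ puts $\theta$ in the $i$th slot and $-\theta$ in the $j$th. In both cases $|\theta|\le|J\theta|\le\sqrt2|\theta|$. Therefore $V$ has a majorant $m$ that is a finite sum of even positive measures of two types:
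\begin{enumerate}
\item[(I)] measures $m'$ with $\int\br\theta^s\dd m'<\infty$;
\item[(II)] images $J_\#f$ of even functions $0\le f\in L^{\alpha'}_s(\R^n)$, where $\alpha<\infty$.
\end{enumerate}
The moment and the energy of $J_\#f$ are comparable to those of $f$ computed in $\R^n$.

We shall use O'Neil's inequalities in Lorentz spaces~\cite{ON}. For $1<p,p_1,p_2<\infty$ and $1\le q\le\infty$, the product $\|F\|_{L^{p_1,\infty}}\|G\|_{L^{p_2,q}}$ bounds, up to a constant, the norm $\|FG\|_{L^{p,q}}$ if $1/p=1/p_1+1/p_2$, and the norm $\|F*G\|_{L^{p,q}}$ if $1+1/p=1/p_1+1/p_2$.

\begin{lemma}\label{lem:FL}
Let $(s,\alpha)$ be admissible. Then $m$ is infinitesimal. If $\gs>0$, then $M_{\gamma,1}(m)<\infty$ for $0\le\gamma<\gs$, and also for $\gamma=\gs$ if $\alpha=\infty$. Moreover, $E_{\gamma,1}(m)<\infty$ for $0\le\gamma<\min(2\gs,2)$.
\end{lemma}
\begin{proof}
By subadditivity we may treat each summand separately. A measure of type (I) belongs to $\mathcal K^{s+2}$, because $s+2\ge1$. Since $\gs\le s+2$, all the assertions hold for it. Consider a summand of type (II), and write $a=\br\cdot^{-1}f=\br\cdot^{-1-s}\,\br\cdot^sf$ on $\R^n$.

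\emph{The case $\gs>0$.} For $\gamma<\gs$ we have $\br\cdot^{\gamma-2-s}\in L^\alpha(\R^n)$, so the moment is finite by H\"older's inequality. Let $0\le\gamma<\min(2\gs,2)$. We claim that there is $\tau\in(0,1/2]$ such that
\begin{equation}\label{eq:tau}
a\in L^{1/(1-\tau)}(\R^n),\qquad n\tau<1-\gamma/2 .
\end{equation}
If $s=-1$, then $\alpha\ge2$ by (A2). In this case $\tau=1/\alpha$ works, since $n/\alpha=1-\gs<1-\gamma/2$.

If $s>-1$, then $1-\gs=n/\alpha-(s+1)<n\min(1/\alpha,1/2)$, where (A2) is used when $\alpha<2$. Also $1-\gamma/2>\max(0,1-\gs)$. So we can choose $0<\tau<\min(1/\alpha,1/2)$ with $1-\gs<n\tau<1-\gamma/2$. The inequality $1-\gs<n\tau$ says that $s+1>n(1/\alpha-\tau)$, that is, $\br\cdot^{-1-s}\in L^{1/(1/\alpha-\tau)}$. H\"older's inequality now gives \eqref{eq:tau}.

By Young's inequality and \eqref{eq:tau},
\[
\iint\br{\theta-\theta'}^{\gamma-2}a(\theta)a(\theta')\dd\theta\dd\theta'\le\|\br\cdot^{\gamma-2}\|_{L^{1/(2\tau)}}\|a\|_{L^{1/(1-\tau)}}^2<\infty .
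\]
In particular $J_\#f\in\mathcal K^0$, so it is infinitesimal by Lemma~\ref{lem:form}.

\emph{The case $\gs=0$.} Now $n\ge3$, and $1<\alpha\le n$ by (A1) and (A3). We have $\br\cdot^{-1-s}=\br\cdot^{1-n/\alpha}$. This function equals $1$ if $\alpha=n$, and otherwise it lies in $L^{p_1,\infty}$ with $1/p_1=1/\alpha-1/n$. Hence $\|a\|_{L^{n/(n-1),\infty}}\le C\|f\|_{L^{\alpha'}_s}$. Since $\br\cdot^{-1}\in L^{n,\infty}$, we also have $\|v\|_{L^{p_2,2}}\le C\|v\|_{1,1}$ with $1/p_2=1/2+1/n<1$. The convolution inequality gives $\|a*v\|_{L^2}\le C\|f\|_{L^{\alpha'}_s}\|v\|_{1,1}$. By \eqref{eq:Ba}, on $\R^n$,
\[
B_f(v,w)\le C\|f\|_{L^{\alpha'}_s}\|v\|_{1,1}\|w\|_{1,1}.
\]
On $\R^d$ write $\xi=J\theta+\zeta$ with $\zeta\perp J\R^n$, and note that $\br\theta\le\br\xi$. Apply the last bound for each fixed $\zeta$, and then the Cauchy--Schwarz inequality in $\zeta$. This yields $b_1(J_\#f)\le C\|f\|_{L^{\alpha'}_s}$.

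Finally, split $f$ at $|\theta|=R$. The inner part gives a finite measure, which is infinitesimal. The outer part tends to $0$ in $L^{\alpha'}_s$ as $R\to\infty$, because $\alpha'<\infty$. Since $b_r\le b_1$, the measure $J_\#f$ is infinitesimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FL}\,(2)]
If $\gs=0$, apply Lemma~\ref{lem:FL} and Theorem~\ref{thm:crit}\,(1). Let $\gs>0$. By Lemma~\ref{lem:FL} and the remarks after \eqref{eq:ME}, $m\in\mathcal K^\gamma$ for $0\le\gamma<\gs$, and for $\gamma=\gs$ if $\alpha=\infty$. Theorem~\ref{thm:crit}\,(2) gives $\psi\in\B^\gamma$ for these $\gamma$.

It remains to prove \eqref{eq:end} for $\alpha<\infty$. Fix $r$ as in Theorem~\ref{thm:crit}\,(3) and put $u=|\wh\psi|\in L^1$. Implied constants below are independent of $j$. For large $j$, \eqref{eq:psi} gives
\[
\beta_j(\psi)\lesssim2^{j(\gs-2)}\iint\one_{A_j}(\theta+\eta)\,u(\eta)\dd\eta\dd m(\theta).
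\]

Outside $D$ we have $\frac12\br\theta_r\le\br{\theta+\eta}_r\le\frac32\br\theta_r$. For large $j$, this region therefore contributes at most
\[
2^{j(\gs-2)}\,m(\{2^{j-1}\le|\theta|\le2^{j+3}\})\,\|u\|_{L^1}.
\]
For a summand of type (I), this sequence is in $\ell^1$, since $\gs-2\le s$. For a summand of type (II), H\"older's inequality and the identity $\gs-2=s-n/\alpha$ bound it by a multiple of $\|\br\cdot^sf\|_{L^{\alpha'}(2^{j-2}\le|\theta|\le2^{j+3})}$. This sequence is in $\ell^{\alpha'}$.

The region $D$ contributes $O(2^{j(\gs-\gamma)})$ whenever
\[
I_\gamma=\iint_D\br{\theta+\eta}_r^{\gamma-2}u(\eta)\dd\eta\dd m(\theta)<\infty .
\]
So it suffices to find one such $\gamma>\gs$. If $\gs<2$, take $\gs<\gamma<\min(2\gs,2)$. Then $E_\gamma<\infty$ by Lemma~\ref{lem:FL}, and $I_\gamma<\infty$ by \eqref{eq:D} and \eqref{eq:Ypsi}. If $\gs\ge2$, take $\gamma=\gs+1/2$. On $D$ we have $\br{\theta+\eta}_r^{\gamma-2}\lesssim\br\eta_r^{\gamma-2}\lesssim\br\theta_r^{-1}\br\eta_r^{\gamma-1}$, so $I_\gamma\lesssim M_1X_{\gs-1/2}(u)<\infty$.
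\end{proof}

\section{Sharpness of the results}\label{s:sharp}
\subsection{Potentials with nonpositive Fourier transform}\label{ss:ex}
We first record a standard existence argument.

\begin{lemma}\label{lem:exist}
Let $m$ be an even positive tempered measure with $b_r(m)<\kappa$ for some $r$. For large $t$, the Hamiltonian with potential $V=-\mathcal F^{-1}m-te^{-\pi|x|^2}$ has a ground state.
\end{lemma}
\begin{proof}
Let $\A_t(\phi)$ be the quadratic form and $\lambda_t$ its infimum on the unit sphere of $L^2$. Put $G(\phi)=\int e^{-\pi|x|^2}|\phi|^2\dd x$, so that $\A_t=\A_0-tG$. We have
\[
\A_0(\phi)\ge(\kappa-b_r(m))\|\wh\phi\|_{1,r}^2-\kappa r^2\|\phi\|_{L^2}^2 .
\]
Thus $\lambda_0$ is finite, while $\lambda_t\to-\infty$ as $t\to\infty$. Fix $t$ with $\lambda_t<\lambda_0$.

A normalized minimizing sequence $\phi_k$ for $\A_t$ is bounded in $H^1$, so we may assume that it converges weakly to some $\phi$. By Rellich's theorem, $G(\phi_k)\to G(\phi)$. Hence $tG(\phi)\ge\lambda_0-\lambda_t>0$, and $\phi\ne0$. The form $\A_0-\lambda_t\|\cdot\|_{L^2}^2$ is nonnegative and bounded on $H^1$, hence weakly lower semicontinuous. Therefore $\A_t(\phi)\le\lambda_t\|\phi\|_{L^2}^2$, and $\phi$ is a ground state.
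\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
(1) Let $u=|\wh\psi|$. Since $\wh V=-m$, replacing $\wh\psi$ by $u$ does not increase the quadratic form and preserves the $L^2$ norm. So $\mathcal F^{-1}u$ is also a ground state, and $m*u=(h-\lambda)u$. For $r^2\ge2|\lambda|/\kappa$ it follows that
\begin{equation}\label{eq:super}
u\ge\bar\kappa^{-1}\br\cdot_r^{-2}(m*u).
\end{equation}
If $|\eta|\le\sqrt2r$, then the ratio $\br{\theta+\eta}_r/\br\theta_r$ lies between $c^{-1}$ and $c$, where $c=1+\sqrt2$. Using \eqref{eq:super} once, we get
\[
X_\gamma(u)\ge\bar\kappa^{-1}\iint\br{\theta+\eta}_r^{\gamma-2}u(\eta)\dd\eta\dd m(\theta)\ge\bar\kappa^{-1}c^{-|\gamma-2|}M_{\gamma,r}(m)L .
\]
Using it twice, we get
\begin{align*}
X_\gamma(u)&\ge\bar\kappa^{-2}\iiint\br{\theta+\theta'+\eta}_r^{\gamma-2}\br{\theta+\eta}_r^{-2}u(\eta)\dd\eta\dd m(\theta)\dd m(\theta')\\
&\ge\bar\kappa^{-2}c^{-|\gamma-2|-2}L\iint\br{\theta+\theta'}_r^{\gamma-2}\br\theta_r^{-2}\dd m(\theta)\dd m(\theta')\\
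&\ge\bar\kappa^{-2}c^{-|\gamma-2|-2}E_{\gamma,r}(m)^2L .
\end{align*}
In the last step we symmetrized in $\theta,\theta'$, used $\br\theta_r^{-2}+\br{\theta'}_r^{-2}\ge2\br\theta_r^{-1}\br{\theta'}_r^{-1}$, and used that $m$ is even.

Since $L>0$ for large $r$, $\psi\in\B^\gamma$ implies $m\in\mathcal K^\gamma$. For $\gamma\le2$, the two bounds and the trivial bound $X_\gamma(u)\ge r^\gamma L$ give \eqref{eq:lower}, because $1+c^2+c^4<41$.

(2) If $m\in\mathcal K^\gamma$, then $m+te^{-\pi|\theta|^2}\mathrm d\theta\in\mathcal K^\gamma$, and Theorem~\ref{thm:crit} applies. For the converse, apply (1) to the ground state given by Lemma~\ref{lem:exist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FL}\,(3)]
Let $c_j=(j+2)^{-1/\alpha'}(\log(j+2))^{-2}$. This sequence lies in $\ell^{\alpha'}$ and in no $\ell^q$ with $0<q<\alpha'$. On $\R^n$ put
\[
f=\sum_{j\ge0}c_j2^{-j(s+n/\alpha')}\one_{A_j}\in L^{\alpha'}_s .
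\]
Take $V_1=-\mathcal F^{-1}f$ and $V_{\rm ad}=-te^{-\pi|x|^2}$, and let the other terms in \eqref{eq:V} vanish. By Lemmas~\ref{lem:FL} and~\ref{lem:exist}, there is a ground state for large $t$. As above, we may take it with $\wh\psi\ge0$.

Fix $r$ so that \eqref{eq:super} holds with $m=-\wh V\ge J_\#f$ and so that $L>0$. For large $j$, the conditions $J\theta\in A_j$ and $|\eta|\le\sqrt2r$ imply $J\theta+\eta\in A_{j-1}\cup A_j\cup A_{j+1}$. Hence
\[
\beta_{j-1}(\psi)+\beta_j(\psi)+\beta_{j+1}(\psi)\gtrsim2^{j(\gs-2)}\int_{A_j}f\dd\theta\gtrsim c_j .
\]
Thus $(\beta_j(\psi))\notin\ell^q$ for $0<q<\alpha'$. If $\psi$ were in $\B^\gamma$ for some $\gamma>\gs$, then $\beta_j(\psi)$ would decay geometrically, which is impossible. If $\alpha<\infty$, the choice $q=1$ shows that $\psi\notin\B^{\gs}$.

Finally, $\int\wh\psi\,e^{-\pi|\xi|^2/K^2}\dd\xi\le\|\psi\|_{L^\infty}$ for all $K$. As $\wh\psi\ge0$, a bounded $\psi$ would lie in $\B^0$. This is excluded when $\gs=0$, since then $\alpha<\infty$.
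\end{proof}

\begin{proof}[Construction of Example~\ref{ex}]
Let $\chi$ be a Schwartz function such that $\wh\chi$ is even, nonnegative, supported in the unit ball, and has integral $1$. For $k\ge2$ put $\theta_k=2^{k^2}e_1$ and
\[
a_k(\theta)=k^{-1/2}2^{k(1-n)}\bigl[\wh\chi(2^{-k}(\theta-\theta_k))+\wh\chi(2^{-k}(\theta+\theta_k))\bigr],\qquad m=\br\cdot\sum_{k\ge2}a_k .
\]
Each of the two bumps of $a_k$ has mass $k^{-1/2}2^k$ and lies in a ball of radius $2^k$. Hence, for $\sigma<-1$,
\[
\int\br\theta^\sigma\dd m\lesssim\sum_k2^{k+(\sigma+1)k^2}<\infty,\qquad\text{while}\qquad E_{0,1}(m)^2\ge\sum_k\frac{4^k}{k(1+4^{k+1})}=\infty .
\]
We have $\mathcal F^{-1}a_k=2k^{-1/2}2^k\cos(2\pi\theta_k\cdot x)\chi(2^kx)$ and $\sum_k2^k|\chi(2^kx)|\le C/|x|$. Hardy's inequality, applied to finite sums, and monotone convergence give
\[
\Bigl\|\sum_{k>K}a_k*v\Bigr\|_{L^2}\le CK^{-1/2}\|v\|_{1,1}\qquad(v\ge0).
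\]
By \eqref{eq:Ba}, the part of $m$ with $k>K$ has $b_1\le CK^{-1/2}$. The remaining part is a finite measure, so $m$ is infinitesimal. By Lemma~\ref{lem:exist} and Theorem~\ref{thm:conv}\,(1), the potential $V=-\mathcal F^{-1}m-te^{-\pi|x|^2}$ with large $t$ has the stated properties.
\end{proof}

\subsection{Necessity of Assumption~\ref{ass}}
\begin{proof}[Proof of Theorem~\ref{thm:FL}\,(1)]
For an admissible pair, $\Ham$ is bounded from below by Lemma~\ref{lem:FL}. Conversely, suppose that $\Ham$ is bounded from below for every $V\in\mathcal V(s,\alpha)$. Taking $V=V_1(x_1)$ and testing with tensor products, we reduce to $N=1$.

Let $0\le f\in L^{\alpha'}_s(\R^n)$ be even, and take $V=-\mathcal F^{-1}f$. Then $B_f(v,v)\le C_f\|v\|_{1,1}^2$ for $0\le v\in C_c^\infty$. Since $B_f(v,w)\le B_f(v+w,v+w)$, homogeneity and mollification give
\[
B_f(v,w)\le4C_f\|v\|_{1,1}\|w\|_{1,1}
\]
for all bounded, compactly supported $v,w\ge0$. The best constant here is bounded as $f$ ranges over the even nonnegative elements of the unit ball of $L^{\alpha'}_s$. Otherwise we could pick such $f_k$ with constants at least $4^k$, and $\sum_k2^{-k}f_k$ would have no finite constant.

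The evenness of $f$ can be dropped by passing to $f+f(-\,\cdot)$. Also $B_f(v,w)=\int f\,(v(-\,\cdot)*w)$. Duality therefore yields
\begin{equation}\label{eq:dual}
\|\br\cdot^{-s}(v*w)\|_{L^\alpha(\R^n)}\le C\|v\|_{1,1}\|w\|_{1,1}
\end{equation}
for the same $v,w$. We test this inequality, writing $B(y,R)$ for a ball and letting $R\to\infty$.

\emph{Condition} (A1). Take $v=\one_{B(0,2)}$ and $w=\one_{B(y,1)}$. Then \eqref{eq:dual} gives $\br y^{-s}\lesssim\br y$, so $s\ge-1$.

\emph{Condition} (A2). Take $v=\one_{B(0,1)}$ and $w=\br\cdot^{-1-n/2}\one_{B(0,R)}$. The right side of \eqref{eq:dual} is $O((\log R)^{1/2})$. If $s+1\le n(1/\alpha-1/2)$, then $\br\theta^{-s}(v*w)(\theta)\gtrsim\br\theta^{-n/\alpha}$ for $|\theta|\le R-1$. The left side is then at least a multiple of $(\log R)^{1/\alpha}$, which is impossible for $\alpha<2$.

\emph{Condition} (A3). Take $v=w=\one_{B(0,R)}$. Then $R^{n-s+n/\alpha}\lesssim R^{n+2}$, so $\gs\ge0$. It remains to exclude two cases with $\gs=0$.

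First let $n\le2$. Then (A1) gives $\alpha\le n$, and (A2) rules out $\alpha<2$. So $n=\alpha=2$ and $s=-1$. Take $v=\br\cdot^{-2}\one_{B(0,R)}$ and $w=\one_{B(y,2R)}$ with $|y|=10R$. On $B(y,R)$ we have $v*w=\|v\|_{L^1}\gtrsim\log R$. Thus \eqref{eq:dual} gives $R^2\log R\lesssim R^2(\log R)^{1/2}$, a contradiction.

Now let $n\ge3$ and $\alpha=1$, so that $s=n-2$. Then $f=t\br\cdot^{2-n}\in L^\infty_s$ for every $t>0$. Choose $0\le\chi\in C_c^\infty$ with $\chi\ge1$ on $B(0,2)$, and put $v=\chi(\cdot/R)$. For $R\ge1$,
\[
B_f(v,v)\ge|B(0,R)|\int_{B(0,R)}f\ge ctR^{n+2},\qquad\int hv^2=C_1R^{n+2},\qquad\int v^2=C_2R^n,
\]
where $c,C_1,C_2>0$ are independent of $t$ and $R$. If $ct>C_1$, the Hamiltonian with $V=-\mathcal F^{-1}f$ is unbounded from below, again a contradiction.
\end{proof}

\section{Solvability of Schr\"odinger equations}\label{s:solv}
\begin{proof}[Proof of Theorem~\ref{thm:solv}]
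We have $h+\rho\ge\kappa\br\cdot_r^2$, and $b_r(m)\le\kappa/8$ by Lemma~\ref{lem:form}. So $\A+\rho(\cdot,\cdot)_{L^2}$ is bounded and coercive on $H^1$. The Lax--Milgram theorem gives a unique weak solution $\phi$, which satisfies $(h+\rho)\wh\phi=\wh f-\wh V*\wh\phi$. Hence $u=|\wh\phi|$ satisfies \eqref{eq:sub} with $u_0=\kappa^{-1}\br\cdot_r^{-2}|\wh f|$. Proposition~\ref{prop:apriori} gives $X_\gamma(u)<\infty$.
\end{proof}

\section{Conclusion and future work}\label{s:concl}
For the classes $\mathcal V(s,\alpha)$, boundedness from below is the only hypothesis needed for Barron regularity of every order $\gamma<s+2-n/\alpha$, and this order is optimal throughout the range. For classes of potentials defined by a form-small majorant of $|\wh V|$, regularity of order $\gamma\ge0$ is decided by the moment and the energy in \eqref{eq:ME}.

Some questions remain. The criterion does not see cancellation, so it does not characterize the regularity for an individual potential whose Fourier transform oscillates. On the critical line $\gs=0$ we have shown that $\int_{|\xi|\le R}|\wh\psi|$ may be unbounded and grows more slowly than any power of $R$, but we have not found its largest possible growth. It would also be interesting to know whether the energy method extends the mixed estimates of \cite{MY3} beyond the Coulomb potential.

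\end{document}
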